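\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}\def\cP{{\mathcal P}}\def\cQ{{\mathcal Q}}\def\cT{{\mathcal T}}
\def\eps{\varepsilon}\def\gam{\gamma}\def\lam{\lambda}\def\sig{\sigma}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\DeclareMathOperator{\card}{card}

\begin{document}
\title[Sums of two like powers]{Sums of two like powers in almost all intervals\\ of optimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge 3$. We prove that almost every interval $(N,N+Z]$ contains a sum of two positive integral $k$-th powers as soon as $Z/N^{1-2/k}$ tends to infinity, however slowly. For cubes, the exponent $1/3$ replaces the exponent $7/18+\eps$ of Br\"udern and Wooley, and it cannot be reduced. We also obtain the expected asymptotic formula in almost all such intervals, and the exact order of the moments of the gaps below the second. The main step is to remove the factor $X^\eps$ from a theorem of Robert and Sargos.
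\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $k\ge 3$, list the sums of two $k$-th powers of natural numbers as $s_{k,1}<s_{k,2}<\ldots$, and let $\nu_k(N)$ count those not exceeding $N$. Few of these numbers have two essentially different representations, and in consequence
\begin{equation}\label{1.1}
\nu_k(N)\sim C_kN^{2/k},\qquad C_k=\frac{\Gamma(1+1/k)^2}{2\Gamma(1+2/k)}
\end{equation}
(see Hooley \cite{Hoo1963,Hoo1964}, Skinner and Wooley \cite{SW1995}, and the account in \cite[\S1]{BW}). The average spacing near $N$ is thus of order $N^{1-2/k}$, while the greedy algorithm shows only that each gap is $O(N^{(1-1/k)^2})$. Our concern is whether the average spacing is also the typical one.

Write $E_k(N,Z;W)$ for the number of integers $n\in(N,N+W]$ such that no term of the sequence lies in $(n,n+Z]$, and put $E_k(N,Z)=E_k(N,Z;N)$. Br\"udern and Wooley \cite[Theorem 1.1]{BW} proved by the circle method that
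\begin{equation}\label{1.2}
E_k(N,Z)\ll N^{1+\theta_k+\eps}Z^{-1},
\end{equation}
where $\theta_k$ is smaller than the greedy exponent $(1-1/k)^2$ by $2^{2-k}k^{-2}$ when $3\le k\le 7$, and by $(2k^2(k-2)(k-3))^{-1}$ when $k\ge 8$. In particular $\theta_3=7/18$. They suggested that any exponent exceeding $1-2/k$ should be admissible. We confirm this, and reach the endpoint with no $\eps$ and no logarithm.

\begin{theorem}\label{t1}
Let $k\ge 3$. For every $Z>0$, one has
$$E_k(N,Z)\ll N^{2-2/k}Z^{-1}.$$
More generally, if $Z=LN^{1-2/k}$ and $1\le W\le N$, then
\begin{equation}\label{1.3}
E_k(N,Z;W)\ll WL^{-1}+NL^{-2}.
\end{equation}
\end{theorem}

Thus $E_k(N,Z)=o(N)$ whenever $L\to\infty$. By (\ref{1.1}), on the other hand, almost all of the intervals are empty when $L\to 0$. The bound (\ref{1.3}) shows further that the proportion of exceptions is $O(1/L)$ in every range of length $N/L$. The intervals may be counted as well as hit.

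\begin{theorem}\label{t2}
Let $k\ge 3$, and suppose that $Z=o(N)$ and $Z/N^{1-2/k}\to\infty$. Then
$$\sum_{N<n\le 2N}\Bigl|\nu_k(n+Z)-\nu_k(n)-\frac2kC_kZn^{2/k-1}\Bigr|=o(ZN^{2/k}).$$
\end{theorem}

The growth condition here is necessary, because $\nu_k(n+Z)-\nu_k(n)$ is an integer. We turn next to the gaps, for which the mean square bound $O(N^{1+\theta_k+\eps})$ is given in \cite[Theorem 1.2]{BW}.

\begin{theorem}\label{t3}
Let $k\ge 3$ and $0<\beta<2$. Then
$$\sum_{s_{k,n}\le N}(s_{k,n+1}-s_{k,n})^\beta\asymp N^{2/k+\beta(1-2/k)},$$
and
$$N^{2-2/k}\ll\sum_{s_{k,n}\le N}(s_{k,n+1}-s_{k,n})^2\ll N^{2-2/k}\log N.$$
\end{theorem}

The lower bound in the last line is expected to be the truth \cite{BW}, and we have not been able to remove the logarithm. That would require a little more decay in $L$ than Theorem \ref{t1} provides. A random model suggests exponential decay, but this lies beyond a second moment argument such as ours.

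The method also covers unlike powers, again with the best possible exponent.

\begin{theorem}\label{t4}
Let $k,l\ge 3$ be integers, and let $Z>0$. For all but $O(N^{2-1/k-1/l}Z^{-1})$ of the integers $n\in(N,2N]$, there are natural numbers $x,y$ with $n<x^k+y^l\le n+Z$.
\end{theorem}

As is usual for lattice points in thin annuli (see, for example, \cite{HR2004}), we estimate a variance by Poisson summation. This exchanges the exponent $k$ for $k/(k-1)$, and leads to the following counting problem.

\begin{theorem}\label{t5}
Fix $\gam\in\R\setminus\{0,1,2\}$ and $\kappa>1$. For all positive $X$ and $\delta$, the number of integral solutions of
\begin{equation}\label{1.4}
|x_1^\gam+x_2^\gam-x_3^\gam-x_4^\gam|\le\delta X^\gam,\qquad X\le x_i\le\kappa X,
\end{equation}
is $O(X^2+\delta X^4)$.
\end{theorem}

Robert and Sargos \cite{RS2006} proved this with an extra factor $X^\eps$, and Huang \cite{Hua2020} sharpened their bound to $O(X^2\exp(c\sqrt{\log X})+\delta X^4)$. Either estimate, inserted in \S6, would give (\ref{1.2}) with $\theta_k=1-2/k$, a consequence that we have not seen recorded. Both allow $\gam=2$, where Theorem \ref{t5} fails by a logarithm. At the critical scale $\delta\asymp X^{-2}$, Smith \cite{Smi2025} has obtained sharp lower bounds for rational points near hypersurfaces by means of Ratner's theorems. We need an upper bound, and our proof is elementary.

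In \S2 we cut the surface underlying (\ref{1.4}) into small cells and attach a lattice to each, a device familiar from work of Elkies \cite{Elk2000} and Beresnevich \cite{Ber2012}. A short vector in such a lattice, or in its dual, is a solution of the same problem, or of the dual problem, at a smaller scale. These are controlled by induction in \S3. There remain cells containing many points on one line. That the difficulty is concentrated here is known from the work of Eskin, Margulis and Mozes \cite{EMM2005} on quadratic forms of signature $(2,2)$. We show in \S4 that a non-trivial rational line can follow our surface only for a short distance. In \S5 we prolong these segments and pass to a smaller scale, where they claim a much greater share of the solutions. Their original share must therefore have been small, and the induction closes. The variances are estimated in \S6, and Theorems \ref{t1} to \ref{t4} follow in \S7.

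Throughout, $N$ is large, $e(z)$ denotes $e^{2\pi iz}$, and $|x|$ is the Euclidean length of a vector. Implicit constants may depend on the fixed quantities $k,l,\beta,\gam,\kappa,\omega$ and on fixed weight functions. They never depend on the parameters $A$, $D$ and $G$ introduced below.

\section{Cells and their lattices}
Until the end of \S5 we fix $\gam\notin\{0,1,2\}$ and $\omega>0$. The conjugate exponent $\gam^*=\gam/(\gam-1)$ also avoids $0$, $1$ and $2$. With $\sig_1=\sig_2=1$ and $\sig_3=\sig_4=-1$, put $\langle x,y\rangle=\sum_{i=1}^4\sig_ix_iy_i$. By a \emph{point} we mean a vector in $\R^4$ with fourth coordinate $1$. A rational point $\eta$ has \emph{denominator} $q$ if $q>0$ and $q\eta$ is a primitive integer vector. For a point $\xi$ with positive coordinates, write
$$\xi^*=(\xi_1^{\gam-1},\ldots,\xi_4^{\gam-1})\quad\text{and}\quad
\Phi(\xi)=\sum_{i=1}^4\sig_i\xi_i^\gam=\langle\xi,\xi^*\rangle.$$
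Since $(\xi_i^*)^{\gam^*}=\xi_i^\gam$ and $(\xi_i^*)^{\gam^*-1}=\xi_i$, the pairs $(\gam,\xi)$ and $(\gam^*,\xi^*)$ play symmetric roles.

For $X\ge 1$, let $\cB(X)$ be the box of points with positive coordinates satisfying $|\gam\log\xi_i|\le\omega+X^{-1/4}$ for each $i$. These boxes shrink slightly as $X$ grows. Indeed, there is a constant $c_0>0$ such that, for any point $\eta$,
\begin{equation}\label{2.1}
1\le Y\le X/2\ \text{ and }\ \operatorname{dist}(\eta,\cB(X))\le c_0Y^{-1/4}
\quad\Longrightarrow\quad\eta\in\cB(Y).
\end{equation}
Let $\cP(X)$ be the set of rational points $\eta\in\cB(X)$ with denominator at most $X$ and $|\Phi(\eta)|\le X^{-2}$. Define $\cP^*(X)$ in the same way with $\gam^*$ in place of $\gam$. Our goal is the following estimate.

\begin{lemma}\label{l2.1}
For $X\ge 1$, one has $\card\cP(X)\ll X^2$.
\end{lemma}

The proof is an induction, completed in \S5. Let $A$ be sufficiently large in terms of $\gam$ and $\omega$, let $G$ be sufficiently large in terms of $A$, and let $X$ be sufficiently large in terms of $G$. We suppose that $D\ge 1$ satisfies
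\begin{equation}\label{2.2}
\card\cP(Y)\le DY^2\quad\text{and}\quad\card\cP^*(Y)\le DY^2\qquad(1\le Y\le X/2).
\end{equation}
None of the requirements on $A$, $G$ and $X$ will involve $D$.

Given $\eta\in\cP(X)$, define its \emph{centre} to be the point $\xi$ with
$$\xi_1^\gam=\lfloor X\eta_1^\gam\rfloor/X,\quad
\xi_3^\gam=\lfloor X\eta_3^\gam\rfloor/X,\quad \xi_2^\gam=1+\xi_3^\gam-\xi_1^\gam.$$
Then $\Phi(\xi)=0$ and $|\xi-\eta|\ll X^{-1}$. The set $\cC$ of centres has $O(X^2)$ elements. The members of $\cP(X)$ with centre $\xi$ form the \emph{cell} of $\xi$, and we write $n(\xi)$ for their number. For $\xi\in\cC$ and $\eta\in\cB(1)$, Taylor's theorem gives
\begin{equation}\label{2.3}
\Phi(\eta)=\gam\langle\eta,\xi^*\rangle+O(|\eta-\xi|^2).
\end{equation}

To each centre we attach two norms on $\R^4$, namely
\begin{align*}
\|x\|_\xi&=X^{-1}|x_4|+|x-x_4\xi|+X|\langle x,\xi^*\rangle|,\\
\|u\|_\xi^*&=X^{-1}|u_4|+|u-u_4\xi^*|+X|\langle\xi,u\rangle|.
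\end{align*}
Let $\lam(\xi)$ be the least value taken by either norm on $\Z^4\setminus\{0\}$. By (\ref{2.3}), each $\eta$ in the cell of $\xi$ satisfies
\begin{equation}\label{2.4}
\langle\eta,\xi^*\rangle\ll X^{-2}\quad\text{and}\quad\|\eta\|_\xi\ll X^{-1}.
\end{equation}
Finally, let ${\bf e}_1,\ldots,{\bf e}_4$ be the standard basis. For any point $\eta$ with positive coordinates, put $v_i(\eta)=\sig_i{\bf e}_i+\eta_i^*{\bf e}_4$ $(1\le i\le 3)$. Then
\begin{equation}\label{2.5}
\langle v_i(\eta),u\rangle=u_i-u_4\eta_i^*,\quad\text{and in particular}\quad
\langle v_i(\eta),\eta^*\rangle=0.
\end{equation}

\begin{lemma}\label{l2.2}
One has $\lam(\xi)\ll 1$. If the cell of $\xi$ is not contained in a line, then $n(\xi)\ll 1/\lam(\xi)$.
\end{lemma}

\begin{proof}
We use standard facts on successive minima, for which see \cite[Chapter VIII]{Cas1959}. Since $\langle x,\xi^*\rangle=\langle x-x_4\xi,\xi^*\rangle$, the norm $\|x\|_\xi$ is comparable to the largest modulus of the forms
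$$X^{-1}x_4,\quad x_1-\xi_1x_4,\quad x_2-\xi_2x_4,\quad X\langle x,\xi^*\rangle.$$
These have determinant $\pm\xi_3^*$. By Minkowski's second theorem, the successive minima $\lam_1\le\ldots\le\lam_4$ of $\Z^4$ for this norm have product of order $1$. Hence $\lam(\xi)\le\lam_1\ll 1\ll\lam_4$.

By (\ref{2.4}), the points of the cell yield distinct integer vectors $q\eta$ of norm $O(1)$. If the points are not collinear then $\lam_3\ll 1$, and so
$$n(\xi)\ll\prod_{j=1}^4(1+\lam_j^{-1})\ll(\lam_1\lam_2\lam_3)^{-1}\ll\lam_4.$$
Mahler's transference theorem supplies $u\in\Z^4\setminus\{0\}$ with $\langle x,u\rangle\ll\|x\|_\xi/\lam_4$ for all $x\in\R^4$. Take for $x$ the vectors $X^{-1}{\bf e}_4$, $v_i(\xi)$ and $X\xi$, all of norm $O(1)$. This gives $\lam(\xi)\le\|u\|_\xi^*\ll 1/\lam_4$, and the lemma follows.
\end{proof}

\section{The scarcity of short vectors}
We now make our first use of the hypothesis (\ref{2.2}). What matters in the next lemma is that the exponent of $D$ is smaller than $1$.

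\begin{lemma}\label{l3.1}
One has
$$\sum_{\xi\in\cC}\lam(\xi)^{-1}\ll D^{1/2}X^2.$$
\end{lemma}

\begin{proof}
The centres with $\lam(\xi)>D^{-1/2}$ make an acceptable contribution. By dyadic summation, it therefore suffices to prove that
\begin{equation}\label{3.1}
\card\{\xi\in\cC:\lam(\xi)\le 1/K\}\ll DX^2K^{-2}\qquad(K\ge 1).
\end{equation}
In doing so we may suppose that $K$ exceeds a suitable constant.

Suppose that $\|x\|_\xi\le 1/K$ for a primitive integer vector $x$. Then $x_4\ne 0$, for otherwise $|x|<1$. Hence $x=\pm q\eta$ for a rational point $\eta$ of denominator $q\le X/K$. Let $Y$ be the power of $2$ with $Y/2<q\le Y$. Then $1\le Y\le 2X/K$, and
\begin{equation}\label{3.2}
|\eta-\xi|\le 2(KY)^{-1},\qquad|\langle\eta,\xi^*\rangle|\le 2(KXY)^{-1}.
\end{equation}
As $X^{-1}\le 2(KY)^{-1}$, the point $\eta$ lies within $O((KY)^{-1})$ of $\cB(X)$. Thus $\eta\in\cB(Y)$ by (\ref{2.1}), and $\Phi(\eta)\ll(KY)^{-2}$ by (\ref{2.3}). Since $K$ is large, we conclude that $\eta\in\cP(Y)$.

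Fix $Y$ and $\eta$, and put $T=X/(KY)$, so that $T\ge 1/2$. A centre $\xi$ is determined by the integers $a=X\xi_1^\gam$ and $b=X\xi_3^\gam$. The first inequality in (\ref{3.2}) leaves $O(T)$ choices for $b$. For fixed $b$, the quantity $X^2\langle\eta,\xi^*\rangle$ differs by a constant from
$$X^2\eta_1(a/X)^{1/\gam^*}+X^2\eta_2(1+b/X-a/X)^{1/\gam^*}.$$
The second derivatives in $a$ of these two terms have the same sign, and in the relevant range they have order $1$. The second inequality in (\ref{3.2}) says that $|X^2\langle\eta,\xi^*\rangle|\le 2T$, and so it leaves $O(T^{1/2})$ choices for $a$. By (\ref{2.2}), the number of centres under consideration is therefore
$$\ll\sum_{Y=2^j\le 2X/K}DY^2\Bigl(\frac X{KY}\Bigr)^{3/2}\ll DX^2K^{-2}.$$
The same argument with $\gam^*$, $\xi^*$ and $\cP^*$ in place of $\gam$, $\xi$ and $\cP$ treats the norm $\|\cdot\|_\xi^*$. This proves (\ref{3.1}).
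\end{proof}

\section{Lines cannot linger}
A \emph{rational line} is a line $\cL$ through two rational points. We call it \emph{trivial} if it is given by $x_1=x_3$, $x_2=x_4$ or by $x_1=x_4$, $x_2=x_3$. Let $d$ be a unit vector along $\cL$, so that $d_4=0$, and let $\Lambda$ be the lattice of integer vectors in the linear span of $\cL$. The \emph{height} of $\cL$ is the number $h>0$ such that
\begin{equation}\label{4.1}
y\wedge y'=\pm h\,\eta\wedge d
\end{equation}
for every basis $y,y'$ of $\Lambda$ and every $\eta\in\cL$. The numbers $p_{ij}=h(\eta_id_j-\eta_jd_i)$ are thus integers, and since $p_{4j}=hd_j$ we have $h\ge 1$. By (\ref{4.1}), distinct points of $\cL$ with denominators $q$ and $q'$ are at distance at least $h/(qq')$. Hence the number of points with denominator at most $X$ on a segment of $\cL$ of length $\ell$ is at most
\begin{equation}\label{4.2}
1+\ell X^2/h.
\end{equation}

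For $\eta\in\cL\cap\cB(1)$, put
$$t_i=d_i/\eta_i,\qquad S_j=\sum_{i=1}^4\sig_i\eta_i^\gam t_i^j,\qquad
S=\max_{0\le j\le 3}|S_j|.$$
The function $\varphi(\tau)=\Phi(\eta+\tau d)$ has the Taylor series $\sum_j\binom\gam jS_j\tau^j$.

\begin{lemma}\label{l4.1}
If $\cL$ is not trivial, then $S\gg 1/h$.
\end{lemma}

\begin{proof}
Suppose that $hS$ is sufficiently small. For every polynomial $P$ of degree at most $3$ with bounded coefficients, one has
\begin{equation}\label{4.3}
\sum_{i=1}^4\sig_i\eta_i^\gam P(t_i)\ll S.
\end{equation}
In particular, $\prod_{j\ne i}(t_i-t_j)\ll S$ for each $i$. Since $t_4=0$ and $\max|t_i|\asymp 1$, the indices fall into two non-empty groups such that $|t_i-t_m|\gg 1$ whenever $i$ and $m$ are in different groups. A group with one member would force $S\gg 1$, so both groups are pairs.

Let $\{i,j\}$ be either pair, and let $m$ belong to the other. Then $t_i-t_j\ll S$. The integer $p_{ij}=h\eta_i\eta_j(t_j-t_i)$ is $O(hS)$ and so vanishes, whence $t_i=t_j$. Now (\ref{4.3}) with $P(t)=t-t_m$ gives $\sig_i\eta_i^\gam+\sig_j\eta_j^\gam\ll S$. It follows that $\sig_i=-\sig_j$ and $\eta_i-\eta_j\ll S$. The integer
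$$p_{im}-p_{jm}=h\eta_m(t_m-t_i)(\eta_i-\eta_j)$$
is again $O(hS)$, and so $\eta_i=\eta_j$ and $d_i=d_j$. As this holds for both pairs, the line is trivial.
\end{proof}

The next lemma is where the exclusion of $\gam=2$ is needed.

\begin{lemma}\label{l4.2}
Let $\cL$ be a non-trivial rational line of height $h\le X$. Then the set
\begin{equation}\label{4.4}
\{\eta\in\cL\cap\cB(X):|\Phi(\eta)|\le X^{-2}\}
\end{equation}
has at most three connected components. If $\eta$ lies in a component of length $\ell>0$, then $\ell\ll X^{-1/3}$, and for a suitable constant $c>0$ one has
\begin{equation}\label{4.5}
|\varphi(\tau)|+\ell|\varphi'(\tau)|\ll(1+|\tau|/\ell)^3X^{-2}\qquad(|\tau|\le c).
\end{equation}
\end{lemma}

\begin{proof}
Put $L_i=\eta_i+\tau d_i$, and work on the interval where these are positive. Then $\varphi'$ is a linear combination of $L_1^{\gam-1}$, $L_2^{\gam-1}$ and $L_3^{\gam-1}$, and so
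$$(L_3^{1-\gam}\varphi')'=L_3^{-\gam}(a_1L_1^{\gam-2}+a_2L_2^{\gam-2})$$
for certain numbers $a_1,a_2$. Since $L_1/L_2$ is constant or strictly monotonic, this expression vanishes identically or at most once. Hence $\varphi'$ vanishes identically or at most twice, and the first claim follows.

The $S_j$ obey the linear recurrence with characteristic polynomial $\prod_i(t-t_i)$, so $|S_j|\le C^jS$ for a constant $C$. Let $P$ be the cubic Taylor polynomial of $\varphi$. If $c$ is small enough, then for $|\tau|\le c$ we have
\begin{equation}\label{4.6}
\varphi(\tau)=P(\tau)+O(S\tau^4)\quad\text{and}\quad\varphi'(\tau)=P'(\tau)+O(S|\tau|^3).
\end{equation}
Put $r=\min\{\ell/2,c\}$ and $\Theta=\sum_{j=0}^3|S_j|r^j$, and note that $\Theta\ge Sr^3$. The inequality $|\varphi|\le X^{-2}$ holds on at least one of $[0,r]$ and $[-r,0]$. Since $\binom\gam j\ne 0$ for $0\le j\le 3$, and all norms on the space of cubic polynomials are equivalent, the maximum of $|P|$ on that interval is $\gg\Theta$. Thus $\Theta\ll X^{-2}+c\Theta$, and on taking $c$ small we obtain $\Theta\ll X^{-2}$. Lemma \ref{l4.1} now gives $r^3\ll hX^{-2}\le X^{-1}$. Hence $r=\ell/2$ and $\ell\ll X^{-1/3}$. Moreover $S_j\ll\ell^{-j}X^{-2}$ for $0\le j\le 3$, and (\ref{4.5}) follows from (\ref{4.6}).
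\end{proof}

\section{The dispersal of the crowds}
Call the cell of $\xi$ \emph{crowded} if $n(\xi)>G/\lam(\xi)$. By Lemma \ref{l3.1}, the other cells contain $O(GD^{1/2}X^2)$ points in all. By Lemma \ref{l2.2}, a crowded cell has $n(\xi)\gg G$ and lies on a rational line. The two trivial lines contain $O(X^2)$ points of $\cP(X)$, and we set them aside.

Consider a crowded cell on a non-trivial line of height $h$. The cell has diameter $O(1/X)$, so (\ref{4.2}) shows that $h\le X$. Some component of (\ref{4.4}) therefore contains at least a third of the cell, and we call any such component \emph{crowded} too. From each line having a crowded component, select a longest crowded component. Let $\cI$ be the resulting family of segments.

For $I\in\cI$ we write $\ell$ for its length, and $h,d,\Lambda$ for the data of its line. We fix the centre $\xi$ of a crowded cell at least a third of which lies in $I$, and a point $\zeta\in I$ of that cell. Put
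$$M(I)=\frac{\ell X^2}h\quad\text{and}\quad\rho=\frac hX\Bigl(1+\frac1{\ell X}\Bigr),$$
so that $\rho M(I)=1+\ell X$. A third of the cell lies in a segment of length $O(\min\{\ell,1/X\})$. As $n(\xi)$ is large, (\ref{4.2}) gives $n(\xi)\ll 1/\rho$, and hence
\begin{equation}\label{5.1}
G\rho\ll\lam(\xi)\ll 1.
\end{equation}
In particular $\rho<1$ and $M(I)>1$. Each of the at most three crowded components on the line of $I$ has at most $2M(I)$ points of $\cP(X)$. The crowded cells on this line thus contain at most $18M(I)$ points, and so
\begin{equation}\label{5.2}
\card\cP(X)\ll GD^{1/2}X^2+\sum_{I\in\cI}M(I).
\end{equation}

We now descend to the scale $Y=X/A^2$. Let $\cQ(I)$ be the set of rational points $\zeta+\tau d$ with $|\tau|\le A\ell$ and with denominator in $(Y/2,Y]$. Since $\varphi'(\tau)=\gam\langle d,(\zeta+\tau d)^*\rangle$ when $\varphi$ is formed at $\zeta$, Lemma \ref{l4.2} shows that every $\eta\in\cQ(I)$ satisfies
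\begin{equation}\label{5.3}
\Phi(\eta)\ll A^3X^{-2}\quad\text{and}\quad\langle d,\eta^*\rangle\ll A^3\ell^{-1}X^{-2}.
\end{equation}
Here $A^3X^{-2}=A^{-1}Y^{-2}$. Also $A\ell\ll AX^{-1/3}$, so that (\ref{2.1}) applies. Therefore
\begin{equation}\label{5.4}
\cQ(I)\subseteq\cP(Y).
\end{equation}
The next two lemmata show that these sets are large and nearly disjoint.

\begin{lemma}\label{l5.1}
One has $\card\cQ(I)\ge\frac25A^{-3}M(I)$.
\end{lemma}

\begin{proof}
Abbreviate $M(I)$ to $M$, and write the vectors in the span of $\Lambda$ as $x=X(a\zeta+b\ell d)$. In the $(a,b)$-plane, $\Lambda$ has determinant $1/M$. The points of $\cQ(I)$ correspond to its primitive vectors in the trapezium
$$\cT=\{(a,b):\tfrac12A^{-2}<a\le A^{-2},\ |b|\le Aa\},$$
which has area $\frac34A^{-3}$. Let $\mu_1\le\mu_2$ be the Euclidean successive minima of $\Lambda$ in this plane, so that $\mu_1\mu_2\asymp 1/M$.

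By (\ref{4.5}) with $\tau=0$, one has $\langle d,\zeta^*\rangle\ll\ell^{-1}X^{-2}$. Since $|\xi^*-\zeta^*|\ll X^{-1}$, it follows that $\|d\|_\xi\ll 1+(\ell X)^{-1}$. Together with (\ref{2.4}), this yields
$$\|x\|_\xi\ll(|a|+|b|)(1+\ell X)=(|a|+|b|)\rho M.$$
Thus (\ref{5.1}) implies that $\mu_1\gg G/M$, and hence $\mu_2\ll 1/G$.

For a natural number $j$, count the vectors of $\Lambda$ in $j^{-1}\cT$ that are not parallel to a fixed shortest vector. Their number is $\frac34A^{-3}Mj^{-2}+O(1+(j\mu_1)^{-1})$, and it is zero unless $j\ll 1/\mu_2$. By M\"obius inversion, and since $\mu_2^{-1}\le\mu_1^{-1}\ll M\mu_2$, we obtain
$$\card\cQ(I)\ge\frac9{2\pi^2}A^{-3}M-O\bigl(M\mu_2\log(1/\mu_2)\bigr).$$
The lemma follows because $G$ is large in terms of $A$.
\end{proof}

\begin{lemma}\label{l5.2}
The number of points of $\cQ(I)$ that lie in $\cQ(I')$ for some $I'\in\cI\setminus\{I\}$ is $O(AG^{-1}M(I))$.
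\end{lemma}

\begin{proof}
Let $\eta\in\cQ(I)\cap\cQ(I')$ have denominator $q$, and mark the data of $I'$ with a dash. We first show that the plane through the two lines has a short normal vector. Extend the primitive vector $q\eta$ to a basis $q\eta,y$ of $\Lambda$ and to a basis $q\eta,y'$ of $\Lambda'$. The lines are distinct, so there is a vector $u\in\Z^4\setminus\{0\}$ with
$$\langle x,u\rangle=\det(x,q\eta,y,y')=\pm q^{-1}hh'\det(x,\eta,d,d')\qquad(x\in\R^4),$$
where we have used (\ref{4.1}). Since $q>X/(2A^2)$, one has $u_4\ll A^2\rho\rho'X$. Next take $x=v_i(\eta)$, and in the last determinant replace the fourth coordinate of each vector by its product $\langle\,\cdot\,,\eta^*\rangle$. This changes only the sign. By (\ref{2.5}) and (\ref{5.3}), we deduce that
$$|u-u_4\eta^*|\ll A^5hh'X^{-3}(1/\ell+1/\ell')\le A^5\rho\rho'.$$
But $\rho'\ll 1/G$ by (\ref{5.1}). After removing a common factor and adjusting the sign, we have a primitive vector $u$ such that
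\begin{equation}\label{5.5}
\langle\Lambda,u\rangle=0,\qquad 0<u_4\le\rho X,\qquad|u-u_4\eta^*|\le\rho.
\end{equation}
Here $u_4\ne 0$ because $\rho<1$. These conditions no longer mention $I'$, and it suffices to count the pairs $(u,\eta)$ that satisfy them with $\eta\in\cQ(I)$.

We claim that $u_4$ is not too small. Since $|\eta^*-\xi^*|\ll A\ell+X^{-1}$, one has $|u-u_4\xi^*|\ll\rho+A\ell u_4$. Also $\langle\zeta,u\rangle=0$, so by (\ref{2.4}),
$$\langle\xi,u\rangle=\langle\xi-\zeta,u-u_4\xi^*\rangle-u_4\langle\zeta,\xi^*\rangle
\ll X^{-1}(\rho+A\ell u_4).$$
Hence $\lam(\xi)\le\|u\|_\xi^*\ll\rho+A\ell u_4$, and (\ref{5.1}) shows that
\begin{equation}\label{5.6}
G\rho/(A\ell)\ll u_4\le\rho X.
\end{equation}
If there are any pairs to count, then (\ref{5.6}) forces $\ell X\ge 1$, and so $\rho\le 2h/X$.

Now consider the vectors $u$ with $U<u_4\le 2U$. The points $u/u_4$ are collinear, and they lie within $O(A\ell+\rho/U)=O(A\ell)$ of $\zeta^*$. The integer vectors orthogonal to $\Lambda$ form a lattice with the same Euclidean determinant as $\Lambda$, namely $h|\zeta\wedge d|\ge h$. Two distinct vectors $u,\tilde u$ in our range therefore satisfy
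$$h\le|u\wedge\tilde u|\ll U^2|u/u_4-\tilde u/\tilde u_4|.$$
So there are $O(1+A\ell U^2/h)$ choices for $u$. Given $u$, the last condition in (\ref{5.5}) confines $\eta$ to a segment of length $O(\rho/U)$. As $U\le\rho X$ and $h\le X$, the bound (\ref{4.2}) leaves $O(\rho X^2/(Uh))$ choices for $\eta$. Summing over dyadic ranges that cover (\ref{5.6}), we find that the number of pairs is
$$\ll\sum_U\Bigl(\frac{\rho X^2}{Uh}+\frac{A\ell\rho UX^2}{h^2}\Bigr)
\ll AM(I)\Bigl(\frac1G+\frac{\rho^2X}h\Bigr).$$
Finally $\rho^2X/h\le 2\rho\ll 1/G$, and the proof is complete.
\end{proof}

\begin{proof}[The proof of Lemma {\rm\ref{l2.1}}]
By Lemmata \ref{l5.1} and \ref{l5.2}, each $\cQ(I)$ has at least $\frac15A^{-3}M(I)$ points that belong to no other $\cQ(I')$. From (\ref{5.4}) and (\ref{2.2}) we obtain
$$\sum_{I\in\cI}M(I)\le 5A^3\card\cP(X/A^2)\le 5A^{-1}DX^2.$$
Hence (\ref{5.2}) gives
$$\card\cP(X)\le C(GD^{1/2}+A^{-1}D)X^2,$$
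where $C$ depends only on $\gam$ and $\omega$. By symmetry, we may suppose that the same bound holds for $\cP^*(X)$.

Fix a large $A\ge 2C$, then $G$, and then $X_0\ge 2$ such that the whole argument applies for $X\ge X_0$. Choose $D\ge(2CG)^2$ so large that both $\cP(X)$ and $\cP^*(X)$ have at most $DX^2$ elements for $1\le X\le X_0$. If this last assertion holds for $X\le 2^jX_0$, then (\ref{2.2}) holds for $X\le 2^{j+1}X_0$, and our estimate extends the assertion to that range. It therefore holds for all $X\ge 1$.
\end{proof}

\begin{proof}[The proof of Theorem {\rm\ref{t5}}]
Take $\omega=|\gam|\log\kappa$, and suppose first that $\delta=cX^{-2}$ with $c=\kappa^{-2-|\gam|}$. If $x$ solves (\ref{1.4}) and its coordinates have highest common factor $g$, then $x/x_4\in\cP(\kappa X/g)$. By Lemma \ref{l2.1}, the number of solutions is $\ll\sum_g(X/g)^2\ll X^2$.

In general, let $a_j$ count the pairs $x_1,x_2\in[X,\kappa X]$ for which $x_1^\gam+x_2^\gam$ lies in $[jcX^{\gam-2},(j+1)cX^{\gam-2})$. We have just shown that $\sum a_j^2\ll X^2$. The number of solutions of (\ref{1.4}) is then at most
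$$\sum_{|i-j|\le 1+\delta X^2/c}a_ia_j\ll(1+\delta X^2)\sum_ja_j^2\ll X^2+\delta X^4,$$
as required.
\end{proof}

\section{Mean values without loss}
We shall use Theorem \ref{t5} in the following form.

\begin{lemma}\label{l6.1}
Fix $\gam\notin\{0,1,2\}$, let $M,T>0$, and let $m$ run over a set of pairs of natural numbers with $m_1,m_2\asymp M$. Suppose that the real numbers $\alpha_m$ satisfy
$$|\alpha_m-\alpha_n|\gg TM^{-\gam}|m_1^\gam+m_2^\gam-n_1^\gam-n_2^\gam|.$$
Let the smooth functions $c_m$ be supported in a fixed bounded interval, with $c_m,c_m',c_m''\ll 1$. Then
$$\int_\R\Bigl|\sum_mc_m(z)e(\alpha_mz)\Bigr|^2\d z\ll M^2+M^4T^{-1}.$$
\end{lemma}

\begin{proof}
Open the square and integrate by parts twice. By Theorem \ref{t5}, the integral is
$$\ll\sum_{m,n}(1+|\alpha_m-\alpha_n|)^{-2}\ll\sum_{j\ge 0}4^{-j}(M^2+2^jM^4T^{-1}),$$
and the lemma follows.
\end{proof}

In applications we insert a smooth cut-off in $z$ without further comment. For the method of stationary phase we refer to \cite[\S7.7]{Hor1990}.

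Let $\psi$ be a smooth function with compact support in $(0,1)$. Let $w$ be a smooth function on $\R^2\setminus\{0\}$, homogeneous of degree $0$, and supported in a closed sector within the open positive quadrant. We suppose that both take values in $[0,1]$ and that neither vanishes identically. For $u>0$, put
$$r(u)=\sum_{x\in\Z^2\setminus\{0\}}w(x)\psi\Bigl(\frac{x_1^k+x_2^k-u}Z\Bigr),$$
and let $r_0(u)$ be the corresponding integral over $\R^2$. Write $x=sp$, with $s>0$ and $p$ on the arc $p_1^k+p_2^k=1$. Then $w(x)\d x=s\d s\d\mu(p)$, where $\mu$ is a smooth measure on that arc. With $\widehat\mu(y)=\int e(-y\cdot p)\d\mu(p)$, we have
\begin{equation}\label{6.1}
r_0(u)=\frac{\widehat\mu(0)Z}k\int_0^1\psi(t)(u+Zt)^{2/k-1}\d t,\qquad
\widehat\mu(0)=2\int_{x_1^k+x_2^k\le 1}w(x)\d x.
\end{equation}

\begin{lemma}\label{l6.2}
When $1\le Z\le N$ and $1\le W\le N$, one has
$$\int_N^{N+2W}|r(u)-r_0(u)|^2\d u\ll WZN^{2/k-1}+N.$$
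\end{lemma}

\begin{proof}
Put $X=N^{1/k}$, $\delta=ZX^{1-k}$ and $\gam=k/(k-1)$. Note that $1<\gam<2$. The arc has non-zero curvature on the support of $\mu$. For $y$ in the positive quadrant, the form $y\cdot p$ has a single critical point on the arc, with critical value $H(y)=(y_1^\gam+y_2^\gam)^{1/\gam}$. Stationary phase therefore gives
$$\widehat\mu(y)=b(y)e(-H(y))+\overline{b(-y)e(-H(-y))}+O(|y|^{-4})\qquad(|y|\ge 1).$$
Here $b$ is a sum of smooth homogeneous functions of degrees $-\frac12,\ldots,-\frac72$, supported in a closed sector within the open positive quadrant. Let $u=R^k$ with $R\asymp X$. By Poisson summation,
\begin{align}
r(u)-r_0(u)&=\sum_{m\in\Z^2\setminus\{0\}}\int_0^\infty\psi\Bigl(\frac{s^k-u}Z\Bigr)
\widehat\mu(sm)s\d s\notag\\
&=2\,\text{Re}\sum_mc_m(R)e(-RH(m))+O(1),\label{6.2}
\end{align}
where, with $s=(R^k+Zt)^{1/k}$, we have written
$$c_m(R)=\frac Zk\int_0^1\psi(t)s^{2-k}b(sm)e(-(s-R)H(m))\d t.$$
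Now $s-R=\delta\chi(R/X,t)$, in which
$$\chi(a,t)=\frac1k\int_0^t(a^k+t'Z/N)^{1/k-1}\d t'.$$
For $a\asymp 1$, each derivative of $\chi$ is bounded and $\partial\chi/\partial t\gg 1$. On differentiating in $R$, and integrating by parts four times in $t$ when $\delta|m|>1$, we find that
$$c_m^{(j)}(R)\ll\delta X^{1/2-j}|m|^{-1/2}(1+\delta|m|)^{-2}\qquad(j=0,1,2).$$

Put $V=WX^{1-k}$, so that $V\le X$, and substitute $R=X+Vz$. The range $N\le u\le N+2W$ is covered by $0\le z\le 1$. Apply Lemma \ref{l6.1} to the terms of (\ref{6.2}) with $M\le|m|<2M$, taking $\alpha_m=-VH(m)$ and $T=VM$. By Minkowski's inequality, the norm of the sum over $m$ in $L^2([0,1],{\rm d}z)$ is
$$\ll\delta X^{1/2}\sum_{M=2^j\ge 1}\frac{M^{1/2}+MV^{-1/2}}{(1+\delta M)^2}
\ll(\delta X)^{1/2}+(X/V)^{1/2}.$$
Since ${\rm d}u/{\rm d}z\ll W$, while $\delta X=ZN^{2/k-1}$ and $WX/V=N$, the lemma follows.
\end{proof}

For unlike powers we treat the two variables separately. Fix a smooth function $\phi\ge 0$, compactly supported in $(0,\infty)$ and equal to $1$ on $[\frac14,3]$. Put
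$$f_k(t)=\sum_{x\ge 1}\phi(x^k/N)e(tx^k/N),\qquad
F_k(t)=\int_0^\infty\phi(x^k/N)e(tx^k/N)\d x,$$
and $g_k=f_k-F_k$. For each fixed $B$, one has $F_k(t)\ll_BN^{1/k}(1+|t|)^{-B}$.

\begin{lemma}\label{l6.3}
Let $k\ge 3$. There is a constant $c>0$ such that $g_k(t)\ll_BN^{-B}$ for $|t|\le cN^{1/k}$. Moreover, for every $T>0$,
$$\int_{-T}^T|g_k(t)|^4\d t\ll TN^{2/k}.$$
\end{lemma}

\begin{proof}
Put $X=N^{1/k}$. By Poisson summation,
$$g_k(t)=X\sum_{m\ne 0}\int_0^\infty\phi(y^k)e(ty^k-mXy)\d y.$$
When $|t|\le cX$ the derivative of the phase is $\gg|m|X$ in modulus, and integration by parts gives the first claim. It remains to bound the integral over $[T,2T]$ for $T\ge cX$. If $T\ge X^2$, then $F_k(t)\ll 1$ there. We apply Lemma \ref{l6.1} to $f_k(Tz)^2$, with $\gam=k$ and $M=X$, and obtain the bound $O(TX^2)$.

Suppose then that $cX\le T\le X^2$, and put $M=T/X$ and $\gam=k/(k-1)$. The terms with $m$ outside a suitable range $m\asymp M$ contribute $O(1)$, again by partial integration. For the others the phase has the critical point $y=(mX/(kt))^{1/(k-1)}$, and we take the leading term of the stationary phase expansion, with error $O(T^{-3/2})$. In terms of $z=(t/T)^{1-\gam}$, this gives
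$$g_k(t)=XT^{-1/2}\sum_{m\asymp M}c_m(z)e\bigl(-(k-1)k^{-\gam}zT(m/M)^\gam\bigr)+O(1),$$
where $c_m$, $c_m'$ and $c_m''$ are bounded for $z\asymp 1$. Apply Lemma \ref{l6.1} to the square of the sum. Since $M^2\le T$, we obtain
$$\int_T^{2T}|g_k(t)|^4\d t\ll T+X^4T^{-1}(M^2+M^4T^{-1})\ll TX^2,$$
and this completes the proof.
\end{proof}

\section{The return to short intervals}
The support of $\psi$ is a compact subset of $(0,1)$. Hence, when $Z$ is large and $n\le u\le n+1$, the weight $\psi((s-u)/Z)$ vanishes unless $n<s\le n+Z$. We use this remark throughout the section.

\begin{proof}[The proof of Theorem {\rm\ref{t1}}]
Both bounds are trivial when $L\le 1$. When $Z>N$ there are no exceptions, since every interval concerned contains a number $x^k+1$. In the remaining range, each $n$ counted by $E_k(N,Z;W)$ has $r(u)=0$ for $n\le u\le n+1$, while $r_0(u)\gg L$ by (\ref{6.1}). Lemma \ref{l6.2} therefore gives
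$$L^2E_k(N,Z;W)\ll WL+N.$$
This is (\ref{1.3}), and the case $W=N$ yields the first assertion.
\end{proof}

\begin{proof}[The proof of Theorem {\rm\ref{t2}}]
Put $L=ZN^{2/k-1}$ and $J(n)=\frac2kC_kZn^{2/k-1}$. Let $R(n)$ count the pairs $1\le x_1\le x_2$ with $n<x_1^k+x_2^k\le n+Z$. All sums below run over $N<n\le 2N$.

By comparison with an area, the number of pairs $1\le x_1\le x_2$ with $x_1^k+x_2^k\le P$ is asymptotic to $C_kP^{2/k}$. By (\ref{1.1}), it exceeds $\nu_k(P)$ by $o(P^{2/k})$. Consequently
$$\sum|R(n)-\nu_k(n+Z)+\nu_k(n)|=o(NL).$$
Since $Z\to\infty$ and $Z=o(N)$, we also have
$$\sum R(n)\sim C_k(2^{2/k}-1)NL\sim\sum J(n).$$
It is therefore enough to show that $\sum\max\{0,J(n)-R(n)\}=o(NL)$.

Let $\eps>0$. By (\ref{6.1}), we can fix $\psi$ and $w$, the latter supported in $0<x_1<x_2$, so that $r_0(u)\ge(1-\eps)J(n)$ for $n\le u\le n+1$ once $N$ is large. For the same $u$ one has $R(n)\ge r(u)$. Hence, by Schwarz's inequality and Lemma \ref{l6.2},
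\begin{align*}
\sum\max\{0,J(n)-R(n)\}&\le\eps\sum J(n)+\int_N^{3N}|r(u)-r_0(u)|\d u\\
&\le\eps\sum J(n)+O_\eps(NL^{1/2}).
\end{align*}
As $L\to\infty$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[The proof of Theorem {\rm\ref{t3}}]
We pass from exceptional sets to gaps as in \cite[\S6]{BW}. Write $s_n=s_{k,n}$ and $\Delta_n=s_{n+1}-s_n$. If $N<s_n\le 2N$ and $\Delta_n>2Z$, then every integer in $[s_n,s_n+Z]$ is counted by $E_k(N,Z)+E_k(2N,Z)$. There are more than $Z$ such integers. On applying Theorem \ref{t1} and summing over dyadic ranges, we obtain
$$\card\{n:s_n\le N,\ \Delta_n>Z\}\ll N^{2-2/k}Z^{-2}\qquad(Z>0).$$
Put $Z_0=N^{1-2/k}$, and let $0<\beta\le 2$. The gaps not exceeding $Z_0$ contribute $O(N^{2/k}Z_0^\beta)$ to $\sum_{s_n\le N}\Delta_n^\beta$. Those in $(2^jZ_0,2^{j+1}Z_0]$ contribute $O(2^{j(\beta-2)}N^{2/k}Z_0^\beta)$, and only $O(\log N)$ values of $j\ge 0$ occur. This proves both upper bounds.

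For small $c>0$, the same estimates with $\beta=1$ and the bound $\nu_k(N)\ll N^{2/k}$ show that the gaps outside $[cZ_0,Z_0/c]$ have total length $O(cN)$. But $\sum_{s_n\le N}\Delta_n\ge N-2$. Hence $\gg N^{2/k}$ of the gaps have order $Z_0$, and the lower bounds follow.
\end{proof}

\begin{proof}[The proof of Theorem {\rm\ref{t4}}]
Put $a=1/k+1/l$. As in the proof of Theorem \ref{t1}, we may suppose that $N^{1-a}\le Z\le N$. Define
$$\tilde r(u)=\sum_{x,y\ge 1}\phi(x^k/N)\phi(y^l/N)\psi\Bigl(\frac{x^k+y^l-u}Z\Bigr),$$
and let $\tilde r_0(u)$ be the corresponding integral over $x,y>0$. By considering the range $N/4\le x^k\le N/2$, one sees that $\tilde r_0(u)\gg ZN^{a-1}$ for $N\le u\le 2N+1$. Plancherel's theorem gives
$$\int_\R|\tilde r(u)-\tilde r_0(u)|^2\d u
=\frac{Z^2}N\int_\R|\widehat\psi(Zt/N)|^2|f_k(t)f_l(t)-F_k(t)F_l(t)|^2\d t.$$
The first claim of Lemma \ref{l6.3} and the decay of $F_k$ and $F_l$ show that $F_kg_l$ and $F_lg_k$ are bounded. Thus $f_kf_l-F_kF_l=g_kg_l+O(1)$. By Schwarz's inequality and Lemma \ref{l6.3}, the integral of its squared modulus over $[-T,T]$ is $O(TN^a)$ for every $T>0$. Since $\widehat\psi$ decays rapidly, it follows that
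$$\int_\R|\tilde r(u)-\tilde r_0(u)|^2\d u\ll ZN^a.$$
Each exceptional $n$ has $\tilde r(u)=0$ on $[n,n+1]$. The number of exceptions is therefore $\ll ZN^a(ZN^{a-1})^{-2}=N^{2-a}Z^{-1}$, as claimed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber2012}
V. Beresnevich, \emph{Rational points near manifolds and metric Diophantine approximation}, Ann. of Math. (2) \textbf{175} (2012), 187--235.

\bibitem{BW}
J. Br\"udern and T. D. Wooley, \emph{Additive representation in short intervals, II: sums of two like powers}, Math. Z. \textbf{286} (2017), 179--196; arXiv:1506.01902.

\bibitem{Cas1959}
J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, Berlin, 1959.

\bibitem{Elk2000}
N. D. Elkies, \emph{Rational points near curves and small nonzero $|x^3-y^2|$ via lattice reduction}, Algorithmic number theory (Leiden, 2000), Lecture Notes in Comput. Sci. \textbf{1838}, Springer, Berlin, 2000, 33--63.

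\bibitem{EMM2005}
A. Eskin, G. Margulis and S. Mozes, \emph{Quadratic forms of signature $(2,2)$ and eigenvalue spacings on rectangular $2$-tori}, Ann. of Math. (2) \textbf{161} (2005), 679--725.

\bibitem{Hoo1963}
C. Hooley, \emph{On the representations of a number as the sum of two cubes}, Math. Z. \textbf{82} (1963), 259--266.

\bibitem{Hoo1964}
C. Hooley, \emph{On the representation of a number as the sum of two $h$-th powers}, Math. Z. \textbf{84} (1964), 126--136.

\bibitem{Hor1990}
L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd edition, Springer, Berlin, 1990.

\bibitem{Hua2020}
J.-J. Huang, \emph{The density of rational points near hypersurfaces}, Duke Math. J. \textbf{169} (2020), 2045--2077.

\bibitem{HR2004}
C. P. Hughes and Z. Rudnick, \emph{On the distribution of lattice points in thin annuli}, Int. Math. Res. Not. (2004), no. 13, 637--658.

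\bibitem{RS2006}
O. Robert and P. Sargos, \emph{Three-dimensional exponential sums with monomials}, J. reine angew. Math. \textbf{591} (2006), 1--20.

\bibitem{SW1995}
C. M. Skinner and T. D. Wooley, \emph{Sums of two $k$th powers}, J. reine angew. Math. \textbf{462} (1995), 57--68.

\bibitem{Smi2025}
A. Smith, \emph{Lattice points in thickened parabolas and rational points near hypersurfaces}, preprint, arXiv:2512.00202.

\end{thebibliography}
\end{document}
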